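\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\opn}{_{2\to 2}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\title{Suprema of Chaos Processes via Self-Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of the Krahmer--Mendelson--Rauhut tail bound for suprema of chaos processes, for complex matrices and general subgaussian entries. After division by a single random variable, the diagonal and off-diagonal parts of the chaos have subgaussian increments in the operator norm. The textbook chaining bound then gives the theorem, with explicit constants. The restricted isometry estimates for partial random circulant matrices and Gabor synthesis matrices follow as before.
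\end{abstract}

\section{Introduction and Main Results}

\subsection{Compressive sensing}

Compressive sensing asks for the recovery of a vector $x\in\C^N$ from $m\ll N$ linear measurements $\Phi x$, given that $x$ is $s$-sparse, that is, has at most $s$ nonzero entries. The usual measure of the quality of $\Phi\in\C^{m\times N}$ is its restricted isometry constant
\[
\delta_s=\sup_{x\in D_{s,N}}\bigl|\|\Phi x\|_2^2-\|x\|_2^2\bigr|,
\]
where $D_{s,N}$ is the set of $s$-sparse vectors in the Euclidean unit ball. Small restricted isometry constants guarantee stable recovery by $\ell_1$-minimization \cite{CRT}.

\subsection{Structured random matrices}

Many measurement matrices are built from one random vector $\xi\in\C^n$. Let $G_1,\dots,G_N\in\C^{m\times n}$ have operator norm at most one, suppose that the matrices $m^{-1/2}G_k$ are orthonormal in the Frobenius inner product, and put
\begin{equation}\label{eq:Phi}
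\Phi=m^{-1/2}\,[\,G_1\xi\mid\dots\mid G_N\xi\,].
\end{equation}
If the $G_k$ are the $n$ cyclic shifts of $\C^n$, each followed by the restriction to a fixed set of $m$ coordinates, then $\Phi$ is a partial random circulant matrix. If $n=m$ and the $G_k$ are the $m^2$ time-frequency shifts $(h_j)_j\mapsto(e^{2\pi i bj/m}h_{j-a})_j$, with indices modulo $m$, then $\Phi$ is a Gabor synthesis matrix. Krahmer, Mendelson and Rauhut proved the following estimate for these two models \cite[Theorems 4.1 and 5.1]{KMR}.

\begin{Theorem}\label{thm:RIP}
Suppose that $\xi$ has independent $L$-subgaussian entries of mean zero and variance one. Let $2\le s\le N$ and $\delta,\eta\in(0,1)$. The matrix \eqref{eq:Phi} satisfies $\P(\delta_s>\delta)\le\eta$ whenever
\[
m\ge c\,\delta^{-2}s\max\{\log^2s\,\log^2n,\ \log(1/\eta)\},
\]
where $c$ depends only on $L$.
\end{Theorem}

Earlier bounds \cite{RRT,PRT} required $m$ to grow like $s^{3/2}$. The improvement came from an inequality for chaos processes, which is the subject of this note.

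\subsection{Suprema of chaos processes}

Throughout, $\cA\subset\C^{m\times n}$ is a bounded set containing a nonzero matrix. We write $d_F$ and $d\opn$ for the suprema over $\cA$ of the Frobenius norm and the operator norm, and $\gamma=\gamma_2(\cA,\|\cdot\|\opn)$ for Talagrand's functional (Definition~\ref{def:gamma}). The random variable to be estimated is
\[
C_\cA(\xi)=\sup_{A\in\cA}\bigl|\|A\xi\|_2^2-\E\|A\xi\|_2^2\bigr|.
\]
The main theorem of Krahmer, Mendelson and Rauhut \cite[Theorems 1.4 and 3.1]{KMR} is the following.

\begin{Theorem}\label{thm:KMR}
Suppose that $\xi$ has independent, real or complex, $L$-subgaussian entries of mean zero and variance one. Put
\[
E=\gamma(\gamma+d_F)+d_Fd\opn,\qquad V=d\opn(\gamma+d_F),\qquad U=d\opn^2 .
\]
There are $c_1,c_2,c_3>0$, depending only on $L$, such that for all $t>0$
\begin{equation}\label{eq:KMR}
\P\bigl(C_\cA(\xi)\ge c_1E+t\bigr)\le2\exp\Bigl(-c_2\min\Bigl\{\frac{t^2}{V^2},\frac tU\Bigr\}\Bigr),
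\end{equation}
and $\E C_\cA(\xi)\le c_3E$. If $\cA=-\cA$, the term $d_Fd\opn$ may be omitted from $E$.
\end{Theorem}

We prove this theorem in Section~\ref{sec:chaos}. The argument has three steps. Jensen's inequality gives an exponential estimate for one quadratic form, with a random variance term and no restriction on the size of the matrix. This estimate shows that a normalized version of the process has subgaussian increments. The standard chaining bound then yields, with high probability, an inequality of the form $S\le S/2+b$, where $S\ge C_\cA(\xi)$ and $b$ is deterministic. The only inputs are that chaining bound and two estimates for a scalar subgaussian variable. Their short proofs are in the appendix.

For comparison, the proof in \cite{KMR} decouples the supremum and develops a chaining argument in $L_p$ for the bilinear process $\langle A\xi,A\xi'\rangle$, where $\xi'$ is an independent copy of $\xi$. It controls the moments of $\sup_A\|A\xi\|_2$ through the majorizing measures theorem. The diagonal is treated by symmetrization, contraction to the Gaussian case, the decoupling inequality of Arcones and Gin\'e \cite{AG}, and a further chaining argument. The simplest earlier proof of the full theorem that we know is due to Dirksen \cite[Section~6]{Dir}, who also removed $\gamma$ from $V$. It keeps the decoupling of the supremum, the bilinear chaining lemma and the passage through moments. Dai, Su, Ulyanov and Wang \cite{DSUW} recover the theorem from a more general one, using a new decoupling inequality and majorizing measures. A recent short proof of a related Gaussian estimate \cite{BMM} also rests on majorizing measures.

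The present argument works with the original vector $\xi$ at one fixed confidence level. It needs no decoupling inequality for suprema, no bilinear chaining lemma, no moment estimates for suprema and no comparison with Gaussian vectors. It also uses neither the Hanson--Wright inequality nor a concentration of measure theorem.

Several of its ideas are borrowed. The average over a random set of coordinates comes from the classical proof of decoupling \cite{BT,RV13}. Exponential inequalities with a random variance term are the starting point of the theory of self-normalized processes \cite{dlPKL}. Factoring the increments and bounding the supremum in terms of itself are central to \cite{KMR}, and appear earlier in \cite{Rud}. Schechtman \cite{Sch} and Liaw, Mehrabian, Plan and Vershynin \cite{LMPV} transform a quadratic process into one with subgaussian increments, for matrices with independent rows (see Remark~\ref{rem:sqrt}). What is new, to our knowledge, is to average the variance term together with the quadratic form (Lemma~\ref{lem:exp}), and to use the resulting normalization for the chaos process.

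\section{Preliminaries}

\subsection{Chaining}

\begin{Definition}\label{def:gamma}
Subsets $T_0,T_1,\dots$ of a metric space $(T,d)$ form an admissible sequence if $|T_0|=1$ and $|T_r|\le2^{2^r}$. With the infimum running over such sequences,
\[
\gamma_2(T,d)=\inf\,\sup_{t\in T}\sum_{r\ge0}2^{r/2}d(t,T_r).
\]
\end{Definition}

We use the basic chaining bound for subgaussian processes in the form below; see \cite[Theorem 2.2.27]{Tal14} or \cite[Theorem 3.2]{Dir}. Its proof is one union bound (Appendix~\ref{app:chain}).

\begin{Proposition}\label{prop:chain}
Let $(Z_A)_{A\in\cA\cup\{0\}}$ be a real process with continuous paths and $Z_0=0$. Assume that for all indices $A,B$ and all $v>0$,
\[
\P\bigl(|Z_A-Z_B|>\sqrt v\,\|A-B\|\opn\bigr)\le2e^{-v}.
\]
Then for every $u\ge1$,
\[
\P\Bigl(\sup_{A\in\cA}|Z_A|>5(\gamma+\sqrt u\,d\opn)\Bigr)\le\tfrac12e^{-u}.
\]
\end{Proposition}

\subsection{Subgaussian random vectors}

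From now on $\xi_1,\dots,\xi_n$ are independent complex random variables with $\E\xi_j=0$ and $\E|\xi_j|^2=1$. They are $L$-subgaussian, meaning that $\P(|\xi_j|\ge t)\le2e^{-t^2/2L^2}$ for $t>0$. We may assume $L\ge1$. With $K=32L^4$ one has the standard estimates (Appendix~\ref{app:mgf})
\begin{align}
\E\exp\bigl(\Re(z\overline{\xi_j})\bigr)&\le\exp(K|z|^2/4),&&z\in\C,\label{eq:mgf1}\\
\E\exp\bigl(a(|\xi_j|^2-1)\bigr)&\le\exp(Ka^2),&&a\in[-1/K,1/K].\label{eq:mgf2}
\end{align}

\subsection{Notation}

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. For $M\in\C^{n\times n}$ we split $\xi^*M\xi-\tr M$ into its off-diagonal and diagonal parts,
\[
X(M)=\sum_{j\ne k}\overline{\xi_j}M_{jk}\xi_k,\qquad Y(M)=\sum_jM_{jj}(|\xi_j|^2-1).
\]
Both are linear in $M$, and replacing $M$ by $M^*$ conjugates them. For any matrix $A$ with $n$ columns $A^1,\dots,A^n$, define $\sigma(A)\ge0$ by
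\begin{equation}\label{eq:sigma}
\begin{aligned}
\sigma(A)^2&=\|A\xi\|_2^2+\sum_j(|\xi_j|^2+1)\|A^j\|_2^2\\
&=X(A^*A)+2Y(A^*A)+3\|A\|_F^2 .
\end{aligned}
\end{equation}
Thus $\sigma(A)$ is the Frobenius norm of $A\,[\,\xi\mid\diag(\xi)\mid\mathrm{Id}\,]$. In particular, $\sigma$ is a random norm, and $\sigma(DA)\le\|D\|\opn\,\sigma(A)$.

\section{Chaos Processes}\label{sec:chaos}

We prove Theorem~\ref{thm:KMR} in the following explicit form.

\begin{Theorem}\label{thm:main}
Let $u\ge1$ and $w=20\sqrt K\,(\gamma+\sqrt u\,d\opn)$. Then
\[
\P\bigl(C_\cA(\xi)>8w(w+d_F)\bigr)\le e^{-u}.
\]
\end{Theorem}

The proof needs one lemma, which says that $K\sigma(M)^2$ can play the role of a variance for both $X(M)$ and $Y(M)$.

\begin{Lemma}\label{lem:exp}
For $Q\in\{X,Y\}$ and every $M\in\C^{n\times n}$,
\[
\E\exp\bigl(\Re Q(M)-K\sigma(M)^2\bigr)\le1 .
\]
\end{Lemma}

\begin{proof}
For $I\subset\{1,\dots,n\}$, let $\xi_I$ be the vector $\xi$ with the entries outside $I$ set to zero. Condition on $\xi_I$ and apply \eqref{eq:mgf1} to each $j\notin I$, with $z=4(M\xi_I)_j$. This gives
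\begin{equation}\label{eq:fixedI}
\E\exp\bigl(4\Re(\xi_{I^c}^*M\xi_I)-4K\|M\xi_I\|_2^2\bigr)\le1 .
\end{equation}
Let $\E_I$ denote the average over all $2^n$ subsets $I$. Expanding the two quadratic forms, we find
\[
4\,\E_I\,\xi_{I^c}^*M\xi_I=X(M),\qquad
4\,\E_I\|M\xi_I\|_2^2=\|M\xi\|_2^2+\sum_j|\xi_j|^2\|M^j\|_2^2 .
\]
So the average of the exponent in \eqref{eq:fixedI} is at least $\Re X(M)-K\sigma(M)^2$. Jensen's inequality proves the claim for $X$.

For $Y$, observe that for every real $a$,
\[
\E\exp\bigl(a(|\xi_j|^2-1)-Ka^2(|\xi_j|^2+1)\bigr)\le1 .
\]
If $|a|\le1/K$ this follows from \eqref{eq:mgf2}, and otherwise the exponent is never positive. Take $a=\Re M_{jj}$, note that $a^2\le\|M^j\|_2^2$, and multiply over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\rho=d_F+4w$ and consider the finite random variables
\[
S=\sup_{A\in\cA}|X(A^*A)|+\sup_{A\in\cA}|Y(A^*A)|,\qquad R=\sup_{A\in\cA}\sigma(A).
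\]
Then $C_\cA(\xi)\le S$, and $R^2\le2S+3d_F^2$ by \eqref{eq:sigma}.

Fix $Q\in\{X,Y\}$ and distinct $A,B\in\cA\cup\{0\}$. The Hermitian part of $M=(A-B)^*(A+B)$ is $A^*A-B^*B$. Hence
\[
Q(A^*A)-Q(B^*B)=\Re Q(M),\qquad\sigma(M)\le2R\,\|A-B\|\opn .
\]
Let $\lambda,v>0$. By Lemma~\ref{lem:exp} for $\pm\lambda M$ and Markov's inequality, with probability at least $1-2e^{-v}$,
\[
|Q(A^*A)-Q(B^*B)|\le\frac v\lambda+4K\lambda R^2\|A-B\|\opn^2 .
\]
For the deterministic choice $\lambda=\sqrt v/(2\sqrt K\rho\|A-B\|\opn)$, the right side equals $2\sqrt K(\rho+R^2/\rho)\sqrt v\,\|A-B\|\opn$. In other words, the process
\begin{equation}\label{eq:normalized}
Z_A=\frac{Q(A^*A)}{2\sqrt K\,(\rho+R^2/\rho)}
\end{equation}
satisfies the hypotheses of Proposition~\ref{prop:chain}.

Apply that proposition for $Q=X$ and for $Q=Y$. With probability at least $1-e^{-u}$ we obtain
\[
S\le w\Bigl(\rho+\frac{R^2}\rho\Bigr)\le w\rho+\frac{2w}\rho S+\frac{3wd_F^2}\rho\le\frac S2+4w(w+d_F),
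\]
where the last step uses $\rho\ge4w$ and $\rho\ge d_F$. On this event $S\le8w(w+d_F)$.
\end{proof}

It remains to rewrite the bound in terms of $t$.

\begin{proof}[Proof of Theorem~\ref{thm:KMR}]
Take $u=1+v$ with $v>0$, and let $c=3200K$. Since $d\opn\le d_F$,
\begin{equation}\label{eq:convert}
8w(w+d_F)\le c\,\bigl(3E+\sqrt v\,d_Fd\opn+2vU\bigr).
\end{equation}
For $v=(4c)^{-2}\min\{t^2/V^2,t/U\}$ the right side is less than $3cE+t$, so Theorem~\ref{thm:main} gives \eqref{eq:KMR}. As $U,V\le E$, integration over $t$ bounds the expectation.

Finally, let $\cA=-\cA$. Every matrix is at distance at least $\|A\|\opn$ from one of $A$ and $-A$. The term $r=0$ in Definition~\ref{def:gamma} therefore shows that $d\opn\le\gamma$, and so $E\le2\gamma(\gamma+d_F)$.
\end{proof}

\begin{Remark}
By \eqref{eq:convert}, the bound \eqref{eq:KMR} also holds with $V=d_Fd\opn$, as in \cite{Dir}. For Rademacher and Steinhaus vectors $Y$ vanishes, and only the first half of Lemma~\ref{lem:exp} is needed.
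\end{Remark}

\begin{Remark}\label{rem:sqrt}
In view of \cite{Sch,LMPV}, one might try the process $\|A\xi\|_2-\|A\|_F$ in place of \eqref{eq:normalized}. Its increments are not controlled by the operator norm. To see this, let $\xi\in\R^{n+1}$ be standard Gaussian, $A=\diag(1,n^{-1/2},\dots,n^{-1/2})$ and $B=\diag(1,0,\dots,0)$. As $n\to\infty$ we have $\|A-B\|\opn\to0$, while the increment tends in probability to $(\xi_1^2+1)^{1/2}-|\xi_1|-\sqrt2+1$.
\end{Remark}

\section{The Restricted Isometry Property}

For completeness we deduce Theorem~\ref{thm:RIP}. The covering argument is that of \cite[Sections 4 and 5]{KMR}, which builds on \cite{RV08}; we only treat the two models together. It uses two standard facts. The first is the entropy bound \cite[Section 1.2]{Tal05}
\begin{equation}\label{eq:Dudley}
\gamma\lesssim\int_0^\infty\sqrt{\log\cN(t)}\,dt,
\end{equation}
where $\cN(t)$ is the least number of closed operator-norm balls of radius $t$ that cover $\cA$. The second is the noncommutative Khintchine inequality \cite[Theorem 4.1.1]{Tro}: for independent random signs $\epsilon_j$ and fixed $W_1,\dots,W_q\in\C^{m\times n}$ of operator norm at most one,
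\begin{equation}\label{eq:NCK}
\E\Bigl\|\sum_{j=1}^q\epsilon_jW_j\Bigr\|\opn\le\sqrt{2q\log(m+n)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:RIP}]
The assumptions on the $G_k$ force $m\le n$ and $N\le n^2$. Put $A_x=m^{-1/2}\sum_kx_kG_k$, $\cA=\{A_x:x\in D_{s,N}\}$ and $\Delta=\sqrt{s/m}$. Then
\[
\Phi x=A_x\xi,\qquad\|A_x\|_F=\|x\|_2,\qquad\|A_x\|\opn\le m^{-1/2}\|x\|_1 .
\]
Consequently $\delta_s=C_\cA(\xi)$, $d_F=1$ and $d\opn\le\Delta$.

Let $0<v\le1$. Covering the Euclidean ball on each support of size $s$ by a $v$-net gives
\begin{equation}\label{eq:cover1}
\cN(v\Delta)\le N^s(3/v)^{2s}.
\end{equation}
A second bound comes from Maurey's empirical method. For $x\in D_{s,N}$ we have $\sum_k(|\Re x_k|+|\Im x_k|)\le\sqrt{2s}$. Hence $A_x=\sqrt2\Delta\,\E W$ for a random matrix $W$ with values in $\{0,\pm G_k,\pm iG_k:k\le N\}$. For independent copies $W_1,\dots,W_q$ of $W$, symmetrization and \eqref{eq:NCK} yield
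\[
\E\Bigl\|A_x-\frac{\sqrt2\Delta}q\sum_{j=1}^qW_j\Bigr\|\opn\le4\Delta\sqrt{\frac{\log(2n)}q}.
\]
The sum takes its values in a set of at most $(4N+1)^q$ matrices that does not depend on $x$. Choosing $q=\lceil16v^{-2}\log(2n)\rceil$, we get
\begin{equation}\label{eq:cover2}
\log\cN(v\Delta)\lesssim v^{-2}\log^2n .
\end{equation}
The integrand in \eqref{eq:Dudley} vanishes for $t\ge\Delta$. Using \eqref{eq:cover1} for $v\le s^{-1/2}$ and \eqref{eq:cover2} for larger $v$,
\[
\frac\gamma\Delta\lesssim\int_0^{s^{-1/2}}\sqrt{s\log(3N/v)}\,dv+\int_{s^{-1/2}}^1\frac{\log n}v\,dv\lesssim\log s\,\log n .
\]
Now apply Theorem~\ref{thm:main} with $u=1+\log(1/\eta)$. If the constant in the condition on $m$ is large enough in terms of $L$, then $w\le\delta/16$, and so $8w(w+1)\le\delta$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:chain}}\label{app:chain}

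Choose an admissible sequence $(T_r)$ of $\cA$ for which the supremum in Definition~\ref{def:gamma} is at most $\gamma+d\opn/4$, and an integer $\ell\ge0$ with $u\le2^\ell<2u$. For $r\ge\ell$ let $\pi_rA$ be a point of $T_r$ nearest to $A$, and set $\pi_{\ell-1}A=0$. At level $r$ there are at most $4^{2^r}$ pairs $(\pi_rA,\pi_{r-1}A)$. Apply the hypothesis to each of them with $v=4\cdot2^r$. Outside an event of probability at most
\[
2\sum_{r\ge\ell}(4e^{-4})^{2^r}\le\frac{2(4e^{-4})^u}{1-4e^{-4}}\le\tfrac12e^{-u},
\]
we have $|Z_{\pi_rA}-Z_{\pi_{r-1}A}|\le2\cdot2^{r/2}\|\pi_rA-\pi_{r-1}A\|\opn$ for all $A\in\cA$ and $r\ge\ell$. Since $\pi_rA\to A$ and the paths are continuous, summation gives
\begin{align*}
|Z_A|&\le2\sqrt{2u}\,d\opn+2\sum_{r>\ell}2^{r/2}\bigl(\|A-\pi_rA\|\opn+\|A-\pi_{r-1}A\|\opn\bigr)\\
&\le2\sqrt{2u}\,d\opn+2(1+\sqrt2)(\gamma+d\opn/4)\le5(\gamma+\sqrt u\,d\opn).
\end{align*}

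\subsection{Proof of (\ref{eq:mgf1}) and (\ref{eq:mgf2})}\label{app:mgf}

Integrating the tail bound gives $\E|\xi_j|^{2k}\le2\,k!\,(2L^2)^k$. Let $\zeta=\Re(z\overline{\xi_j})$ and let $\zeta'$ be an independent copy. Since $\zeta$ is centered and $(2k)!\ge2(k!)^2$ for $k\ge1$,
\[
\E e^{\zeta}\le\E e^{\zeta-\zeta'}\le1+\sum_{k\ge1}\frac{(2|z|)^{2k}\,\E|\xi_j|^{2k}}{(2k)!}\le\exp(8L^2|z|^2).
\]
This implies \eqref{eq:mgf1}. For real $a$ with $|a|\le1/(4L^2)$,
\[
\E e^{a|\xi_j|^2}\le1+a+2\sum_{k\ge2}(2L^2|a|)^k\le1+a+16L^4a^2\le\exp(a+16L^4a^2),
\]
which implies \eqref{eq:mgf2}.

\end{document}
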